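# Oscillations and quenching of the tunneling of quantum rotobreathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two identical quantum pendula with onsite strength $\alpha$ and cosine coupling $\varepsilon$, in the quadruplet of states where one pendulum rotates with momentum $n$ and the other is in its ground state. The splitting which governs the exchange of energy was known analytically only in the integrable limits. We prove its asymptotic form as $n\to\infty$, prefactor included, for all fixed $\alpha,\varepsilon>0$ outside a closed set of measure zero. The onsite potential multiplies the splitting of two free rotors by an oscillating factor whose amplitude grows like $n^{-3/4}\exp(4\sqrt{\nu n})$, with $\nu=\alpha/\sqrt{2\varepsilon}$. As a consequence, the splitting vanishes at a number of coupling values that grows at least like $\sqrt n$, although no other level approaches the quadruplet. At these values the symmetric system has an exact stationary state with all but a bounded amount of its energy on one pendulum.

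## I. Introduction

A classical discrete breather keeps its energy on a few sites of a translation-invariant lattice forever. Quantum mechanics restores the symmetry. The copies of the breather combine into a narrow band of eigenstates, whose width sets the rate of tunneling between sites [1,2].

Explicit widths are known for integrable or one-dimensional problems, such as the boson dimer [3]. For a single pendulum, the high-energy splitting was obtained by Harrell and by Avron and Simon [4]. It has since been refined [5] and extended to potentials with two harmonics [6].

Much less is known without integrability. The theories of resonance- and chaos-assisted tunneling [7] are semiclassical approximations. Rigorous high-energy expansions for Schrödinger operators on tori [8] proceed in inverse powers of the momentum, and do not resolve factorially small splittings.

Dorignac and Flach [1] studied this question for two coupled pendula,

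$$H=\sum_{i=1}^2\Big\{\frac{p_i^2}{2}+\alpha(1-\cos x_i)\Big\}+\varepsilon\,\big(1-\cos(x_1-x_2)\big).\tag{1}$$

They built the quantum rotobreather from a quadruplet $|s\rangle,|a\rangle,|\bar s\rangle,|\bar a\rangle$. Here $s$ and $a$ give the parity under momentum reversal, and a bar means antisymmetry under permutation. They computed the splittings analytically for $\varepsilon=0$ and for $\alpha=0$. In the latter case $|E_s-E_{\bar s}|\simeq2(\varepsilon/2)^n/(n-1)!^2$. For $\alpha,\varepsilon>0$ their results are numerical, as is the later account in [2], and we know of no analytical result.

We show that for almost all fixed $\alpha,\varepsilon>0$, as $n\to\infty$,

$$\boxed{E_s-E_{\bar s}=\frac{2(-\varepsilon/2)^n}{(n-1)!^2}\;\frac{Z_\alpha^2\,e^{4\sqrt{\nu n}}}{(8\pi^2\nu n)^{3/4}}\Big[\cos\Big(4\sqrt{\nu n}-2\nu-\frac{3\pi}8\Big)+o(1)\Big]}\tag{2}$$

where $\nu=\alpha/\sqrt{2\varepsilon}$ and $Z_\alpha$ is the single-pendulum constant given in (12). Neither parameter has to be small.

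Related effects have been found in other models. Flach, Fleurov and Ovchinnikov [9] showed that fluctuations can strongly enhance breather tunneling in a trimer. Pinto and Flach [10] found numerically that the trimer splitting can vanish near avoided crossings. Splittings that oscillate through interference are known for spins and parametric oscillators [11], and exact zeros have been proved for magnetic double wells [12].

Our tools include weighted decay estimates in the spirit of Agmon [13], Herring's formula with localized approximate eigenstates as used by Helffer and Sjöstrand [14], and the standard technique of Cauchy estimates on shrinking domains.

Section II collects the estimates needed for one pendulum. In Sec. III we state the result precisely, isolate the quadruplet, construct the rotobreather state and compute the splitting. The decay of this state is proved in the Appendix.

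## II. Single pendulum problem

Throughout, $C$ denotes positive constants which may change from line to line. They depend locally uniformly on $\alpha,\varepsilon$, and never on $n$ or on a running index. We write $u_+=\max(u,0)$.

### A. Rotating states in the Fourier representation

Let $y=e^{ix}$ and $\partial=y\,d/dy$, and let $f[i]$ be the coefficient of $y^i$ in $f$. States are normalized in $\ell^2$ and have real coefficients. The rescaled pendulum Hamiltonian is

$$h=\partial^2-\alpha(y+y^{-1}).\tag{3}$$

Its positive ground state is $c$, with energy $\lambda_0$. The other eigenstates form doublets $\varphi_l^\pm$ (even and odd, $l\ge1$, $\varphi_l^\pm[l]\ge0$), with simple energies $\lambda_l^\pm=l^2+O(l^{-2})$ [15]. We put

$$\mu_l=\frac{\alpha^l}{(2l)!},\qquad\gamma_l=l^2\mu_l^2 .$$

The result of [4] is $|\lambda_l^+-\lambda_l^-|\sim8\gamma_l$.

Fix a large $l_0$. We use the orthonormal basis $\phi_0=c$, $\phi_{\pm l}=\varphi_l^\pm$ for $0<l\le l_0$, and $\phi_{\pm l}=(\varphi_l^+\pm\varphi_l^-)/\sqrt2$ for $l>l_0$. The diagonal elements of $h$ are called $\lambda_l$. Its only other elements are the *flips* $l\to-l$, $|l|>l_0$, of size $O(\gamma_{|l|})$.

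These states are strongly localized:

$$|\phi_l[l\pm d]|\le\frac{C^{d+1}}{d!\,(|l|+d)^d}.\tag{4}$$

For $|l|\le l_0$ this is the usual decay of the summable solution of the three-term recursion.

For $l>l_0$, write the projector $\Pi$ of the doublet as an integral of the resolvent over $|\lambda-l^2|=l$. On this circle $|i^2-\lambda|\ge(|i^2-l^2|+l)/4$. Expand the resolvent as a sum over walks. A walk from $l$ to $l\pm d$ visits every intermediate site, and each additional visit costs at most $C/l$. Hence $\Pi_{ll}=1+O(1/l)$ and

$$|\Pi_{l\pm d,l}|\le C\prod_{s=1}^d\frac{C}{s(1+|2l\pm s|)},$$

which has the form (4). Now $\varphi_l^\pm=\Pi(y^l\pm y^{-l})/\sqrt{2(\Pi_{ll}\pm\Pi_{-l,l})}$. Thus $\phi_l$ combines $\Pi y^l$, with a bounded coefficient, and $\Pi y^{-l}$, with a coefficient $O(\Pi_{-l,l})$. At distance $d'$ from $-l$, the second part is at most $C(C/N^2)^N$ with $N=d'+2l\ge d$. So it also obeys (4).

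Summation of (4) gives

$$|\langle\phi_l|y^p|\phi_{l'}\rangle|\le\frac{C^{r+1}}{r!\,(1+\min(|l|,|l'|))^r},\qquad r=|l-l'-p|,\tag{5}$$

$$|\phi_l(y)|\le|y|^le^{C\sqrt{|y|}}\qquad(|y|\ge1).\tag{6}$$

### B. Matrix elements

Because of cancellations, the elements $Y^\pm_{ll'}=\langle\phi_l|y^{\pm1}|\phi_{l'}\rangle$ are smaller than (5) suggests. With $\delta=l-l'\mp1$ and $\Lambda=1+\max(|l|,|l'|)$, we show that

$$|Y^\pm_{ll'}|\le C\,(C/\Lambda^2)^{|\delta|},\tag{7a}$$

$$|Y^\pm_{ll'}|\le C(1+\delta)^C\mu_l/\mu_{(l-\delta)_+}\qquad(l,\delta\ge0).\tag{7b}$$

The exact exponential rate in (7b) is essential later.

Let $u,v$ be eigenstates of orders $a<b$, with energies $\lambda,\lambda'$. The product $S=\bar vu$ obeys the classical equation

$$S''''=(QS)''+(QS')'-(\lambda-\lambda')^2S,\qquad Q=-4\alpha\cos x-\lambda-\lambda'.$$

For $S_p=\langle v|y^p|u\rangle$, and equally for $S_{-p}$, this gives the hypervirial relation

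$$P_pS_p=2\alpha p\,[(2p-1)S_{p-1}+(2p+1)S_{p+1}],\tag{8}$$

where $P_p=p^4-2(\lambda+\lambda')p^2+(\lambda-\lambda')^2$ and $S_0=0$.

Put $d=b-a$, $\Sigma=a+b$ and $\epsilon_p=1/[(d-p)(\Sigma-p)]$. For $1\le p<d$,

$$P_p=(d^2-p^2)(\Sigma^2-p^2)\,(1+O(\epsilon_p)).$$

As long as $\epsilon_p$ is small, induction in (8) gives $S_p=\rho_pS_{p+1}$, where

$$\rho_p=\rho_p^0(1+O(\epsilon_p)),\qquad\rho_p^0=\frac{2\alpha p(2p+1)}{(d^2-p^2)(\Sigma^2-p^2)}\le C\epsilon_p .$$

If $a>l_0$, this covers all $p<d$. Otherwise it omits a bounded number of values, for which $\rho_p^0\ge1/C$. Since $\sum\epsilon_p\le C$ and $|S_p|\le1$, we obtain $|S_{\pm1}|\le CT$, with

$$T=\prod_{p=1}^{d-1}\rho_p^0=\alpha^{d-1}d\,\Sigma\,\frac{(2a)!}{(2b-1)!}\le Cd^3\frac{\mu_b}{\mu_{a+1}}.\tag{9}$$

For $a>l_0$, the product $\prod\rho_p$ is analytic and $O(T)$ on the complex discs $|\lambda-a^2|,|\lambda'-b^2|\le1$. Its values for the four choices of parities therefore differ by $O(T\gamma_a)$. So for $|l|=b$ and $|l'|=a$,

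$$|Y^\pm_{ll'}|\le CT\big(|\langle\phi_l|y^{\pm d}|\phi_{l'}\rangle|+\gamma_a\big).\tag{10}$$

We first check (7) for $l=b\ge|l'|=a$. We may assume $b>l_0$.

* If $a\le l_0$, then $\delta=b+O(1)$ and (9) suffices.
* If $l_0<l'<b$ and the sign is $+$, then $\delta=d-1$ and (9) is (7b).
* If $l_0<l'<b$ and the sign is $-$, then $\delta=d+1$, and (7b) requires the bracket in (10) to be $O(a^{-4})$. For $d\ge2$ this follows from (5). For $d=1$, the recursion for the Fourier coefficients gives the element as $\frac{\alpha^2}{2a+1}\big[\frac1{4a}-\frac1{2a+1}+\frac1{4a+4}\big]+O(a^{-4})=O(a^{-4})$.
* If $-b<l'<-l_0$, the bracket is at most $C(C/a^2)^{2a}$. Thus $|Y|\le Cd^3\mu_b(C/a^2)^a$ with $\delta=a+b\mp1$, which gives both bounds.
* If $l'=b$, Eq. (8) at $p=1$ gives $O(b^{-2})$. If $l'=-b$, Eq. (5) suffices.

In the second and third cases, (7a) follows from (7b) and $N!/(N-r)!\ge(N/e)^r$. Transposition and reflection extend (7a) to all indices. In the remaining cases of (7b), either $\delta=0$, or $\delta\ge2l$ and (7a) implies it.

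### C. Continuation to complex angles

Let $\mathcal E(y)=\exp(2|\mathrm{Re}\sqrt{\alpha y}|)$. For $|y|\ge1$ and $l\ge0$ we have

$$|\phi_l(y)|\le C(1+l)|y|^{1/2}\mu_l^{-1}\mathcal E(y),\qquad|\phi_{-l}(y)|\le C|y|^C\mathcal E(y).\tag{11}$$

The first bound comes from Whittaker's integral equations [15]. With $\zeta=4\sqrt\alpha\cos(x/2)$, the kernels

$$K^+=\cosh\big(\zeta\cos\tfrac{x'}2\big),\qquad K^-=\sin\tfrac x2\sin\tfrac{x'}2\,\sinh\big(\zeta\cos\tfrac{x'}2\big)$$

commute with $h$. Hence $\int K^\pm\varphi_l^\pm\,dx'/2\pi=\eta_l^\pm\varphi_l^\pm(x)$. Evaluating the even equation, and the derivative of the odd one, at $x=\pi$ gives

$$|\eta_l^+|\ge|\varphi_l^+[0]|/C,\qquad|\eta_l^-|\ge|\varphi_l^-[1]|/(Cl).$$

By the recursion, $|\varphi_l^\pm[l]|$ exceeds these lowest coefficients by at most the factor $\prod_{i<l}(l^2-i^2+C)/\alpha\le C/\mu_l$. Thus $|\eta_l^\pm|\ge\mu_l/(Cl)$. The first bound follows from $|K^\pm|\le C|y|^{1/2}\mathcal E$, and so does the second when $l\le l_0$.

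For $l>l_0$, the second bound follows from (6) when $|y|\le l^2$. Beyond this radius we integrate the equation for $\phi_{-l}$ along a ray. With $q=\sqrt{\alpha y}$, the norm of $(\phi_{-l},\partial\phi_{-l}/q)$ grows in $\ln|y|$ at a rate at most $|\mathrm{Re}\,q|+C+Cl^2/|q|$. The total amplification is at most $e^{Cl}|y|^C\mathcal E$. The factor $e^{Cl}$ is absorbed by the initial data, which are $O(C^ll^{-2l})$, and by the flip source, which is $O(l^3\mu_l|y|^{1/2}\mathcal E)$.

Finally, Laplace's method in the even integral equation gives the ground state for $|y|\to\infty$, uniformly in closed sectors avoiding the negative axis:

$$c(y)\sim c_\infty(y)=Z_\alpha\frac{e^{2\sqrt{\alpha y}}}{(4\pi\sqrt{\alpha y})^{1/2}},\qquad Z_\alpha=\frac{c|_{x=0}\;c|_{x=\pi}}{c[0]}>0 .\tag{12}$$

## III. Two coupled pendula

### A. 2D Fourier space and statement of the result

We use the rescaled Hamiltonian

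$$\tilde H=2(H-2\alpha-\varepsilon)=h_1+h_2-\varepsilon\,(y_2/y_1+y_1/y_2),\tag{13}$$

which acts on coefficients $\psi[m,l]$. It has horizontal and vertical bonds $-\alpha$ and antidiagonal bonds $-\varepsilon$. It commutes with the permutation $\mathcal P$ and the momentum reversal $\mathcal M$.

Let $a_r,b_r$ be the Mathieu characteristic values [15]. We call $\alpha,\varepsilon>0$ *nonresonant* if

$$2\lambda_0(\alpha)\notin\mathbb Z+\{0,\ a_r(2\varepsilon),\ b_{r+1}(2\varepsilon):r\ge0\}.\tag{14}$$

Since $a_r-r^2$ and $b_r-r^2$ tend to zero, this is an open condition. Since $\lambda_0(\alpha)$ is strictly decreasing, it excludes only countably many $\alpha$ for each $\varepsilon$.

**Result.** *The following holds uniformly on compact sets of nonresonant parameters. There is $g>0$ such that, for large $n$, $\tilde H$ has exactly four eigenvalues within $g$ of $n^2+\lambda_0$, one in each symmetry sector. The corresponding eigenvalues of $H$ satisfy (2), and*

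$$|E_s-E_a|+|E_{\bar s}-E_{\bar a}|=O(n^{-2.1n}).\tag{15}$$

*In particular, (2) also holds for $E_a-E_{\bar a}$.*

A heuristic picture, not used in the proof, explains (2). The pendulum at rest has momentum $k$ with probability $c[k]^2\simeq Z_\alpha^2\alpha^{2k}/k!^4$. Only $n-k$ quanta then have to tunnel, which multiplies the amplitude by about $(-2n^2/\varepsilon)^ke^{-k^2/n}$. The alternating sum over $k$ is dominated by two complex saddle points, $k^2=\pm2i\nu n$.

This sum is exponentially smaller than its largest term. The proof must therefore control generating functions at complex angles. It must also exclude tunneling along the circle $m^2+l^2=n^2$, where energy denominators are small.

### B. The global spectrum near the quadruplet

Put $E_*=n^2+\lambda_0$. The vector

$$\Big[y_1^n-y_1^{n-1}\frac{\alpha+\varepsilon y_2}{2n-1}+y_1^{n+1}\frac{\alpha+\varepsilon/y_2}{2n+1}\Big]c(y_2)\tag{16}$$

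solves $\tilde H\psi=E_*\psi$ up to $O(1/n)$. Symmetrizing it gives an eigenvalue $E_*+O(1/n)$ in each sector. We now show that there are no others nearby.

Let $D_0=m^2+l^2-E_*$ and $G=\{|D_0|\le n^{1/3}\}$. Split $G$ into its part $G_1$ on $m=\pm n$, its part $G_2$ on $l=\pm n$, and the rest $G_3$.

A vertical bond inside $G$ requires $|l|\le Cn^{1/3}$, and hence $m=\pm n$. Similarly, horizontal bonds lie in $G_2$. Antidiagonal bonds require $|m-l|\le Cn^{1/3}$ and lie in $G_3$. The three parts are thus disconnected.

On $G_i$, the operator $\tilde H$ coincides with a solvable operator $H_i$. This is $n^2+h$ on the full lines for $i=1,2$, and $\tilde H|_{\alpha=0}$ for $i=3$. The eigenvalues of $H_3$ have the form $\frac12(p^2+a_r(2\varepsilon))$ or $\frac12(p^2+b_r(2\varepsilon))$ with integer $p$ ([1], Appendix A).

By (14), for some $g>0$ the inverses $R_i$ of $H_i-E_*$ have norm at most $1/(2g)$. For $i=1,2$ we take the inverse on the complement of the four vectors $y_1^{\pm n}c(y_2)$ and $c(y_1)y_2^{\pm n}$. The resolvent identity with $D_0^{-1}$ shows that $R_i$ is $O(n^{-1/3})$ on vectors supported outside $G$.

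Suppose a unit vector $\psi$ is orthogonal to these four vectors and $\|(\tilde H-E_*)\psi\|\le g$. Its part outside $G$ is $O(n^{-1/3})$. Its parts $\psi_i$ on $G_i$ then obey

$$\|\psi_i\|\le\frac1{2g}\|1_{G_i}(\tilde H-E_*)\psi\|+o(1).$$

This gives $\|\psi\|\le\frac12+o(1)$, a contradiction. So there are exactly four eigenvalues. Their eigenvectors lie within $O(1/n)$ of the symmetrizations of $y_1^nc(y_2)$.

### C. Quantum rotobreather state

We use the labels

$$j=n-m,\qquad k=m+l-n=l-j,\qquad\kappa=l-j_+ ,$$

both for Fourier sites and for product states $\phi_m\otimes\phi_l$. Thus $j$ counts the quanta lost by the first pendulum, and $k$ is the excess total momentum.

We restrict $\tilde H$ to the product states in the finite set

$$\Omega:\quad-2n\le j\le0.55n,\qquad k\ge-0.9n,\qquad2l-j_+\le1.08n .\tag{17}$$

By (4), the projection of (16) is still a solution up to $O(1/n)$. The restricted operator therefore has a real unit eigenvector $\Psi=\sum_\Omega\xi(m,l)\,\phi_m\otimes\phi_l$, with energy $E=E_*+O(1/n)$.

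To describe its decay, put $D=\lambda_m+\lambda_l-E$, and call a site of $\Omega$ *resonant* if $|D|\le n^{0.99}$. An integer $M$ has $M^{o(1)}$ representations as a sum of two squares [16], so there are $o(n)$ resonant sites. Let $N(j)$ count the columns without resonant sites between $0$ (excluded) and $j$ (included). Then $N(j)=|j|-o(n)$.

Set $\sigma=(\ln n)^{-2}$, $A=n^{0.7}$ and $\theta=n^{-0.3}$. Define $\omega(\kappa)=1$ for $\kappa\le0$. For $\kappa\ge1$, let $\omega(\kappa-1)/\omega(\kappa)$ be $e^{-\sigma}\mu_{\kappa-1}/\mu_\kappa$, clipped to the interval $[1,n^{1.98}]$. Finally, let

$$\beta_j=\prod_{i=1}^j\frac{-\varepsilon}{2i(n-i)}\quad(j\ge0),\qquad\beta_j=n^{-2j}\quad(j<0).\tag{18}$$

The Appendix proves that, for a large constant $L$,

$$|\xi|\le w=\min(w_0,w_1,w_2,w_3),\tag{19}$$

where

$$w_0=\omega(\kappa)\,n^{-0.98N(j)},\qquad w_1=e^An^{1.3k},\qquad w_2=e^AL^j|\beta_j|,$$

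$$w_3=e^{A+\theta j}|\beta_j|\,n^{-k}\big(n^{-0.02}e^{Lj/n}\big)^{|k|}.$$

In particular $|\xi|\le n^{-F+o(n)}$, with

$$F=\max(0.98|j|+1.98\kappa_+,\ -1.3k,\ 2j,\ 2j+k).$$

Outside $\Omega$ we have $F\ge1.058n$. Moreover, $F$ changes by at most 2 per step in $m$ or $l$. By (4) and (7a), a displacement by $d$ in either index costs at most $C^{d+1}/d!^2\le e^{Cn}(2n^2)^{-d}$. This applies both to $\tilde H$ and to the change to the Fourier basis. Hence, for the residual $r=(\tilde H-E)\Psi$ and any set $U$ of Fourier sites,

$$\|r\|\le n^{-1.05n},\qquad\|1_U\Psi\|\le n^{-\min_UF+o(n)}.\tag{20}$$

By Sec. III B, $\Psi$ is close to the span of the four vectors found there. By (20), it is asymptotically orthogonal to three of them. With a suitable sign, $\|\Psi-y_1^nc(y_2)\|\to0$.

The weight $w_3$ also gives, for $j\le0.55n$ and all $k$,

$$|\Psi[n-j,j+k]|\le e^{3A}|\beta_j|\,n^{-k-0.01|k|}.\tag{21}$$

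Indeed, the right side changes by at most $Cn^{1.01}$ per step, so the change of basis costs only $\exp(Cn^{0.505})$.

### D. Herring's formula

For a symmetry $\mathcal S$ and the indicator $\chi$ of a set of Fourier sites,

$$\langle\mathcal S\Psi|r\rangle=\langle\mathcal S\Psi|[\chi,\tilde H]\Psi\rangle+\langle\mathcal S\Psi|(1-\chi)r\rangle+\langle\mathcal Sr|\chi\Psi\rangle .\tag{22}$$

For $\mathcal S=\mathcal M$ or $\mathcal{PM}$, take the set $m+l<0$. Then (20) bounds (22) by $n^{-2.3n}$.

For $\mathcal S=\mathcal P$, put $t=\langle\mathcal P\Psi|r\rangle$, $j_0=\lfloor n/2\rfloor$ and $R=\lfloor n^{3/4}\rfloor$. Take the set defined by $j>j_0$ where $|k|\le R$, and by $m\le l$ elsewhere. Since $2j+k=n-(m-l)$, both $\|\chi\Psi\|$ and $\|(1-\chi)\mathcal P\Psi\|$ are at most $n^{-n+o(n)}$. The last two terms of (22) are therefore $O(n^{-2.04n})$, and $|t|\le n^{-2n+o(n)}$.

We now symmetrize $\Psi$ and use $\langle\Psi|r\rangle=0$. By the Kato–Temple inequality [17], an eigenvalue isolated by a fixed gap differs from a nearby Rayleigh quotient by at most a constant times the squared residual. Thus

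$$\tilde E_s,\tilde E_a=E+t+O(n^{-2.1n}),\qquad\tilde E_{\bar s},\tilde E_{\bar a}=E-t+O(n^{-2.1n}).\tag{23}$$

This proves (15). In the units of $H$, it gives $E_s-E_{\bar s}=t+O(n^{-2.1n})$.

Introduce the generating functions of the columns,

$$f_j(y)=\sum_{|k|\le n^{0.8}}\Psi[n-j,j+k]\,y^k .$$

The permutation maps $(j,k)$ to $(n-k-j,k)$. Bonds of the cut with $j>0.52n$ contribute $O(n^{-2.04n})$, by (20). By (21), any other bond with $|k|\ge R-1$ contributes at most $\beta_{j_0}^2e^{7A}(Cn^{-0.02})^{|k|}$. Only the vertical part of the cut remains. With $j_1=n-1-j_0$,

$$t=-\sum_{|k|\le R}\Big\{f_{j_1-k}[k]\,\big((\varepsilon+\alpha/y)f_{j_0}\big)[k]-f_{j_1+1-k}[k]\,\big((\varepsilon+\alpha y)f_{j_0+1}\big)[k]\Big\}+O(\beta_{j_0}^2e^{-R}).\tag{24}$$

### E. Following the state through the forbidden region

With $\lambda=E-n^2$, the Schrödinger equation reads

$$[h-\lambda+2j\partial-2j(n-j)]f_j=(\varepsilon+\alpha/y)f_{j-1}+(\varepsilon+\alpha y)f_{j+1}.\tag{25}$$

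The residual and the truncation in $k$ add an error to (25). By (20) and (21), it is $O(|\beta_j|e^{-n^{0.8}/2})$ for $|y|\asymp n$ and $0\le j\le0.52n$. It is $O(e^{-n^{0.8}/2})$ for $3\le|y|\le Cn$ and $|j|\le\sqrt n$. These errors are negligible in all that follows, and we do not write them.

We will use the following iteration three times. Let $U$ be a supremum norm on a domain. Let $U'$ be the same norm on the domain widened by $1/X$ in $\ln y$ and by one unit in $j$. Suppose that $U\le e^{CX}$ a priori, and that $U\le U_*+o(1)\,U'$ on all intermediate domains. Then $\lfloor\delta X\rfloor$ iterations, for any fixed $\delta>0$, give $U\le2U_*+e^{-X}$ on a domain narrower by $\delta$.

#### 1. The first columns

Put $A_0=\sigma\sqrt n$. For $3\le|y|\le Cn$ and $|j|\le\sqrt n$ we claim

$$|f_j(y)|\le e^{CA_0}C^{|j|}|y|^{(-j)_+/2}\,\mathcal E(y).\tag{26}$$

Consider $\sum_l\omega(l-j)|\phi_l(y)|$ over a column $j\ge0$ of $\Omega$. If $j\ge\sqrt{|y|}$, Eq. (6) bounds it by $(C|y|)^j$. Otherwise, choose $C_1$ large and split the sum.

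* The terms with $\kappa\ge C_1\sqrt{|y|}$ total at most $|y|^j$, by (6).
* Each term with $l<0$ is at most $C|y|^C\mathcal E$, by (11).
* For the other terms we use (11) and $\omega(\kappa)/\mu_l\le e^{\sigma\kappa_+}\mu_{\kappa_+}/\mu_l\le e^{CA_0}(C|y|)^j$.

So $\sum_l|\xi||\phi_l(y)|\le e^{CA_0}(C|y|)^j\mathcal E$ for $j\ge0$. For $j<0$ we have $N(j)=|j|$, and the same estimates give $e^{CA_0}|y|^{j/2}\mathcal E$.

These bounds change by at most $Cn$ per column. By (4), passing to the Fourier basis of the first pendulum costs only a constant. Dividing by $y^j$ proves (26).

On a fixed annulus in $|y|\ge3$, the same sums are at most $C^{|j|+1}$ by (6), so $f_0$ is bounded there. Its coefficients tend to those of $c$. Hence $f_0\to c$ locally uniformly, together with its derivative.

#### 2. The initial condition

We extend this convergence to $|y|\asymp n$. Work in the sector $r_0\le|y|\le Cn$, $|\arg y|\le7\pi/8$, with $r_0$ large, and take $|j|\le X=A_0$. Define

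$$\tau_j=|y|^{-\min(j,\lceil\ln n\rceil)/2},\qquad U=\sup_{j\ne0,\,y}\frac{|f_j|}{\tau_j|c|},\qquad U_0=\sup_y\Big|\frac{f_0}c\Big| .$$

By (12) and (26), both norms are at most $e^{CX}$. We use the identity

$$(h-\lambda_0)(cu)=c^{-1}\partial(c^2\partial u),$$

together with $|\partial c/c|\le C\sqrt n$.

For $j\ne0$, divide (25) by $2j(n-j)\tau_jc$. By Cauchy's estimate, the terms in $h-\lambda$ and $\partial$ are at most $CXn^{-1/2}U'$. The neighboring columns enter with coefficients $O(n^{-1/2})$. The only exception is $f_{j+1}$ for $j\ge\ln n$, whose coefficient is $O(1/j)$. Hence

$$U\le C(\ln n)^{-1}U'+Cn^{-1/2}U_0 .$$

For $j=0$ and $u=f_0/c$, Eq. (25) gives

$$|\partial(c^2\partial u)|\le C|c|^2\big(\sqrt{|y|}\,U+U_0/n\big).$$

Along each ray, $|c|$ grows exponentially in $\sqrt{|y|}$. Two integrations from the inner boundary therefore yield

$$\sup|u-1|\le o(1)+CU\ln n+CU_0/n .$$

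Thus $U_0\le C+CU\ln n$, and $U\le Cn^{-1/2}+o(1)U'$. The iteration gives $U=O(n^{-1/2})$, and so

$$f_0=c_\infty\,(1+o(1))\qquad(|y|\asymp n,\ |\arg y|\le3\pi/4).\tag{27}$$

#### 3. Propagation

For $j\ge0$ we write

$$f_j(y)=\beta_j\,c_\infty(z)\,u_j(z),\qquad z=\frac{ny}{n-j},\qquad q=\sqrt{\alpha z}.$$

We work on discs of a small fixed radius $\delta_0$ in $\ln z$, centered on the circle $|z|=n\sqrt{2/\varepsilon}$. On discs that meet the negative axis, $c_\infty$ is continued analytically. It satisfies $\partial c_\infty=(q-\frac14)c_\infty$ and $\partial^2c_\infty=(q^2+\frac1{16})c_\infty$.

Divide (25) by $\varepsilon\beta_{j-1}c_\infty(z)$. For $1\le X\le A$ we find

$$u_j-\frac{(q-\frac14)u_j+\partial u_j}{n-j}-\frac{q^2u_j}{2n(n-j)}=\Big(1+\frac\alpha{\varepsilon y}\Big)\frac{c_\infty(z')}{c_\infty(z)}\,u_{j-1}(z')+\mathcal R_j,$$

where $z'=z(n-j)/(n-j+1)$ and

$$|\mathcal R_j|\le C\,\frac{(\sqrt n+X)X}{jn}\,\max(\|u_j\|',\|u_{j+1}\|').$$

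Here $\|\cdot\|'$ is the supremum on the widened disc. We also have

$$\frac{c_\infty(z)}{c_\infty(z')}=1+\frac{q-\frac14}{n-j}+\frac{q^2}{2(n-j)^2}+O(n^{-3/2}).$$

The terms of order $n^{-1/2}$ cancel, and the derivative $\partial u_j$ shifts $z$ to $z'$. With a remainder of the same size, we are left with

$$u_j-u_{j-1}=\Big[\frac{\alpha z}{2(n-j)^2}+\frac{v(z)}{n-j}\Big]u_j+\mathcal R_j,\qquad v(z)=\frac{\alpha z}{2n}+\frac{\alpha n}{\varepsilon z}.\tag{28}$$

The bracket is $O(1/n)$.

By (21), $|u_j|\le e^{CA}$ for all $j\le0.52n$. For $j\le J=\lfloor n^{0.45}\rfloor$, Eq. (26) gives the better bound $|u_j|\le e^{CA_0}$ on discs that avoid the negative axis. On the other discs it gives $e^{C\delta_0\sqrt n}$, with $C$ independent of $\delta_0$.

To extend these bounds, take $X=A$, $p=n^{0.41}$ and $U=\max_{j\ge J}j^{-p}\|u_j\|$. Summing (28) from $J$ gives

$$U\le\|u_J\|+C(n^{0.4}/p)\,U'.$$

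We iterate, and note that $n^p\le e^{A_0}$. Both improved bounds then hold for all $j\le0.515n$.

Now restrict to discs centered in $|\arg z|\le5\pi/8$. Take $X=A_0$ and $U=\max_{j\ge0}\|u_j\|$. Equations (27) and (28) give

$$U\le C+CXn^{-1/2}\ln n\;U'=C+o(1)U',$$

so $U\le C$. With a fixed $X$, the remainders in (28) then sum to $o(1)$. Therefore, for $j=n/2+O(1)$,

$$u_j(z)=\exp\Big(\frac{q^2}{2n}+v(z)\ln2\Big)+o(1).\tag{29}$$

In summary, $|u_j|\le\Theta$ for $0\le j\le0.51n$. Here $\Theta=C$ on the discs centered in $|\arg z|\le5\pi/8$, and $\Theta=e^{C\delta_0\sqrt n}$ on the others.

### F. Analytical computation of the splitting

#### 1. The permuted state

In (24) the column index depends on $k$. To turn the sum into a contour integral, we need regularity in $j$. Put

$$G_j=\frac{f_j}{\beta_{j_0}(-2\varepsilon/n^2)^{j-j_0}},\qquad\Delta G_j=G_{j-1}-G_j .$$

We use the norm $\|G\|=\sup|G(y)/c_\infty(2y)|$ on small discs centered on $|y|=n/\sqrt{2\varepsilon}$. From now on $q=\sqrt{2\alpha y}$. The preceding section gives $\|G_j\|\le C^{1+|j-j_0|}\Theta$ for $|j-j_0|\le CR$.

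Equation (25) becomes $\Delta G_j=\mathcal A_jG_j+\mathcal BG_{j+1}$. The multiplier $\mathcal B=O(n^{-3})$ is independent of $j$, and

$$\mathcal A_j=-\Big(1+\frac\alpha{\varepsilon y}\Big)^{-1}\Big[\frac{4j}{n^2}\partial+\Big(1-\frac{2j}n\Big)^2+\frac{2(h-\lambda)}{n^2}+\frac\alpha{\varepsilon y}\Big].$$

Fix $1\le p\le R+1$, and put $\eta=n^{-1/2}+(p/n)^{2/3}$. Shrinking the disc by $1/(Cp)$ bounds $\partial$ by $C(\sqrt n+p)$. For $|j-j_0|\le Cp$, this gives

$$p^s\|\Delta^s\mathcal A_j\|\le C\eta^{s+1}\quad(s=0,1,2),\qquad\Delta^3\mathcal A_j=0 .$$

Let $M_i$ bound $\|\Delta^iG_j\|$ after $i$ shrinkings of the disc and of the range of $j$. Leibniz's rule gives $M_{i+1}\le C(\eta M_i+\eta^2M_{i-1}+\eta^3M_{i-2})$ for $i<p$. Hence

$$\|\Delta^pG_j\|\le(C\eta)^p\Theta,\qquad\Big\|\binom\partial p\Delta^pG_j\Big\|\le\Big(\frac Cp+Cn^{-1/6}\Big)^p\Theta.\tag{30}$$

For $i=j_1$ or $j_1+1$, define

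$$\hat G_i=\sum_{p=0}^R\binom\partial p\Delta^pG_i .$$

For $|k|\le R$, Newton's interpolation formula gives $G_{i-k}[k]=\hat G_i[k]$, with an error at most $4^R\max_j|\Delta^{R+1}G_j[k]|$. By (30), this error is at most $e^{-R}|y|^{-k}$.

For $|k|>R$, Eq. (21) gives $|\hat G_i[k]|\le C^{|k|}n^{-k-0.01|k|}$. So in (24) we may replace $G_{i-k}[k]$ by $\hat G_i[k]$ and sum over all $k$. The error is $O(\beta_{j_0}^2e^{-R/2})$.

By (30), $\|\hat G_i\|\le C\Theta$. Where $\Theta=C$ and $p$ is fixed, we have $\mathcal A_j=-2\partial/n+O(1/n)$, and the differences of $\mathcal A_j$ give terms of lower order. The $p$-th term of $\hat G_i$ is then $[(-2q^2/n)^p/p!+o(1)]G_i$. Dominated convergence, justified by (30), gives

$$\hat G_i=\big(e^{-2q^2/n}+o(1)\big)G_i .\tag{31}$$

#### 2. The two saddle points

On the circle $y=ne^{i\vartheta}/\sqrt{2\varepsilon}$, any two Laurent polynomials satisfy

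$$\sum_k\Big(-\frac{n^2}{2\varepsilon}\Big)^k\hat G[k]\,G[k]=\int_{-\pi}^\pi\hat G(y)\,G(-\bar y)\,\frac{d\vartheta}{2\pi}.$$

The two half circles are complex conjugates, so we consider $0\le\vartheta\le\pi$. With $K=\sqrt{2\nu n}$ and $K_*=Ke^{i\pi/4}$,

$$c_\infty(2y)\,c_\infty(-2\bar y)=\frac{Z_\alpha^2}{4\pi K_*}\exp\Big(4K_*\cos\frac{\vartheta-\pi/2}2\Big).$$

Its modulus has a single maximum, at $\vartheta=\pi/2$. For small $\delta_0$, the region $|\vartheta-\pi/2|>\pi/8$ is exponentially negligible, even with the factors $\Theta$.

In the remaining region, (29) and (31) apply. The integral of the modulus is of the same order as the Gaussian integral, so uniform $o(1)$ errors stay $o(1)$. The term in $\alpha/y$ and the second sum in (24) are smaller by factors $O(n^{-1})$ and $O(n^{-3})$.

At the saddle point, $q^2=2i\nu n$ and $v(2y)=0$. The two factors (29) and the factor (31) combine to $e^{-q^2/n}=e^{-2i\nu}$. Laplace's method now gives

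$$t=-\varepsilon\beta_{j_0}\beta_{j_1}\;2\,\mathrm{Re}\Big[\frac{Z_\alpha^2\,e^{4K_*-2i\nu}}{2(2\pi K_*)^{3/2}}\,(1+o(1))\Big].$$

By (18), $-\varepsilon\beta_{j_0}\beta_{j_1}=2(-\varepsilon/2)^n/(n-1)!^2$. Also $4K_*=4(1+i)\sqrt{\nu n}$. Together with (23), this proves (2).

### G. Evolution of the splitting with $\varepsilon$

Fix $\alpha$ and a nonresonant interval $[\varepsilon_1,\varepsilon_2]$, and put $\nu_i=\alpha/\sqrt{2\varepsilon_i}$. The isolated levels are continuous in $\varepsilon$, and (2) is uniform. So $E_s-E_{\bar s}$ changes sign between consecutive extrema of the cosine. It has at least

$$\frac4\pi\big(\sqrt{\nu_1}-\sqrt{\nu_2}\big)\sqrt n-O(1)\tag{32}$$

zeros in the interval. All other levels stay a fixed distance away from the quadruplet, so these zeros do not come from avoided crossings.

At each zero, $(|s\rangle+|\bar s\rangle)/\sqrt2$ is an exact eigenstate. By Sec. III B, it equals $\sqrt2\cos(nx_1)\,c(y_2)+\psi'$, with $\|\psi'\|=O(1/n)$ and $\|(\tilde H-\tilde E_s)\psi'\|=O(1)$. The kinetic energy of $\psi'$ is therefore bounded. The first pendulum holds the energy $n^2/2+O(1)$ and the second holds $O(1)$, for all times.

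## IV. Summary and concluding remarks

We have determined the energy-transfer splitting of the rotobreather quadruplet in the nonintegrable model of [1], for almost every onsite strength and coupling. The free-rotor expression, used there as a qualitative guide, has the correct factorial order. It misses an unbounded enhancement and the changes of sign.

The phase $4\sqrt{\nu n}$ is equidistributed modulo $\pi$. Hence, at fixed parameters, the relative error of (2) tends to zero along a set of $n$ of density one. Along this set, (15) proves that reversal of the total momentum is much slower than the transfer of energy, as observed numerically in [1].

The result has three limitations. We obtain no explicit threshold in $n$, and make no claim for the small quantum numbers computed in [1]. The formula is not uniform as $\alpha\to0$ or $\varepsilon\to0$, and we do not treat the parameters excluded by (14). Finally, the momentum-reversal splitting is only bounded from above.

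## Appendix: Decay of the rotobreather state

We prove (19) by a maximum principle. Let $\mathbf o$ be the site $j=l=0$. Put $W=Bw$ on resonant sites, with $B=n^{0.001}$, and $W=w$ elsewhere. It suffices to show that, for every *target* $\mathbf m\in\Omega\setminus\{\mathbf o\}$,

$$\sum_{\mathbf m'\in\Omega,\ \mathbf m'\ne\mathbf m}|\tilde H_{\mathbf m\mathbf m'}|\,W(\mathbf m')<|D(\mathbf m)|\,W(\mathbf m).\tag{A1}$$

The eigenvalue equation then forces $|\xi|/W$ to be maximal at $\mathbf o$, where $W=B$ and $|\xi|\le1$.

We use three facts about the denominators.

* We have $|D|\ge g'>0$ away from $\mathbf o$, with $g'$ independent of $l_0$. For $j=0$ this is the gap of $h$. For $j\neq0$, a small $D$ requires $l^2\ge n$, and then $D+\lambda_0$ is within $o(1)$ of an integer, so (14) applies.
* For $j\le0$, we have $|D|\ge(1+l^2)/C$ away from $\mathbf o$. There are no resonant sites with $j<0$.
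* By (17), resonant sites have $m-l\ge0.07n$.

Apart from flips, the *sources* $\mathbf m'$ are reached by hops of sign $\pm$, with

$$l'=l\mp1-\delta,\qquad j'=j\mp1+\delta_1,\qquad k'=k-\delta-\delta_1 .$$

The amplitude of a hop is $\varepsilon|Y^\mp_{mm'}Y^\pm_{ll'}|$, where $|Y^\mp_{mm'}|\le C(C/n^2)^{|\delta_1|}$. We call the hops with $\delta=\delta_1=0$ *principal*. By the third fact, they never join two resonant sites.

At each target we choose $i$ with $w=w_i$, and use $w\le w_i$ at the sources. The *size* of a hop is its amplitude times $w_i(\mathbf m')/w_i(\mathbf m)$.

### 1. Targets with $w=w_0$

We first show that

$$|Y^\pm_{ll'}|\,\frac{\omega(\kappa-\delta)}{\omega(\kappa)}\le C\min\Big\{(1+|\delta|)^Ce^{-\sigma|\delta|/3},\ \big(Cn^{1.98}/\Lambda^2\big)^{|\delta|}\Big\}.\tag{A2}$$

The second bound follows from (7a). So does the first when $\delta\le0$ or $\kappa\le0$, since the ratio of weights is then at most 1. Otherwise, $\kappa\le l$ and the monotonicity of the slopes of $\omega$ bound the ratio by

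$$Ce^{-\sigma\min(\delta,l)}\mu_{(l-\delta)_+}/\mu_l .$$

We then use (7b) for $\delta\le3l$, and (7a) for $\delta>3l$. The sum of (A2) over $\delta$ is $n^{o(1)}$.

At fixed $l$, the weight $w_0$ changes by at most $n^{1.98}$ per column. Each unit of $\delta_1$ therefore multiplies the bound on the size by $Cn^{-0.02}$.

For $\delta_1=0$, the source has $\kappa'\ge\kappa-\delta$, except for the sign $+$ with $j\le0$. In that case $\omega$ gives an extra factor at most $C(1+l^2)$, and $N$ gives $n^{-0.98}$. These hops contribute $o(|D|)$, even with the factor $B$.

For the other hops, $N$ gives a factor at most $n^{0.98}$. At a nonresonant target they total at most $Bn^{0.98+o(1)}=o(|D|)$.

At a resonant target, the factor from $N$ is at most 1, by the definition of $N$. Nonresonant sources then contribute $n^{o(1)}/B=o(1)$. Resonant sources contribute $o(1)$ as well:

* If $\delta_1\ne0$, we gain $n^{-0.02}$.
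* If $\delta_1=0$ and $\Lambda\ge n^{0.995}$, we have $\delta\ne0$, and the second bound in (A2) applies.
* If $\delta_1=0$ and $\Lambda<n^{0.995}$, resonance of both sites requires $|l^2-l'^2|\ge0.8n$. Thus $|\delta|\ge n^{0.005}/C$, and the first bound applies.

Finally, a flip leaves $D$ unchanged and has size at most $C\gamma_{|l|}/\mu_{|l|}$, with $C$ independent of $l_0$. This is below $g'/4$ for large $l_0$. Hence (A1) holds.

In the remaining cases we use $w\le1$, together with

$$n^{-2.01j}\le|\beta_j|\le L^j|\beta_j|\le n^{-1.6j}.$$

The lower bound holds for all $j\ge0$, and the upper bound for $j\ge n^{0.68}$.

### 2. Targets with $w=w_1$

From $w_1\le1$ we get $k\le-n^{0.69}$. If $j\ge|k|/2$, then $w_1\le w_2$ gives $j\le0.82|k|$. In all cases, $l\le-n^{0.68}$.

Each unit of $\delta$ or $\delta_1$ thus costs at most $Cn^{-0.06}$, and the flip is negligible. The nonprincipal hops total $o(1/B)$. The principal hops have size $O(1)$ and never join two resonant sites. Hence (A1) holds.

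### 3. Targets with $w=w_2$

The inequalities $w_2\le1$, $w_2\le w_3$ and $w_2\le w_1$ give $j\ge n^{0.69}$, $k<0$ and $k\ge-1.6j$, respectively. So $|l|\le j$ and $|D|\ge0.8jn$.

The weight does not depend on $l$, and each unit of $\delta_1$ costs at most $C/L$. The sizes therefore total at most $Cjn/L+C$, which is below $|D|/2$ for large $L$. Resonant sources are at distance at least $j/C$. Their sizes are exponentially small, so the factor $B$ is harmless.

### 4. Targets with $w=w_3$

We first locate these targets.

Since $\omega(\kappa)\le e^{n^{0.52}}n^{-1.03\kappa_+}$, we have $w_3>w_0$ for $j<n^{0.69}$. Thus $j\ge n^{0.69}$.

If $k<0$, then $w_3\le w_2$ gives $|k|\le Cj/\ln n$. If $k\ge j$, then $\omega(k)\le n^{-1.37k}$, and $w_3\le w_0$ gives $k\le6j$. Therefore $j/2\le l\le7j$.

For $j\ge n/50$, the inequality $w_3\le w_0$ gives, when $k>0$,

$$2j+1.02k\ge0.98j+1.98k-o(n),$$

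so that $l\le2.07j$.

Now $-D=j(2n-j)-l^2+O(1)$. We use $l\le7j$ for $j\le n/50$, then $l\le2.07j$ up to $j=0.35n$, and $l\le0.54n+j/2$ beyond. In all three ranges $-D\ge0.1jn$. Since also $-D=2j(n-j)-2jk-k^2+O(1)$, it follows that

$$\frac{2j(n-j)}{|D|}\le\exp\frac{80|k|+C}n .\tag{A3}$$

The principal hop of sign $+$ has amplitude at most $\varepsilon$ and a nonresonant source. Its size is at most $2j(n-j)e^{-\theta-L|k|/n}$. For $L\ge80$, Eq. (A3) bounds this by $|D|e^{-\theta+C/n}$.

Each unit of $\delta$ costs at most $Cn^{1.02}/l^2\le Cn^{-0.36}$, and each unit of $\delta_1$ at most $Cn^{-0.98}$. The principal hop of sign $-$ and the flip have size $O(1)$. All these hops together contribute at most $CBn^{-0.36}|D|=o(\theta|D|)$.

This proves (A1) in the last case, and hence (19).
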